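\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Inverse crystalline mean curvature flow]{Weak inverse crystalline mean curvature flow is eventually polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak inverse anisotropic mean curvature flow when the Wulff shape is an arbitrary convex polytope in $\R^{n+1}$. We first estimate the speed of the smallest polytope with the same facet directions that encloses the solution. We then construct global polyhedral solutions near the Wulff shape. Our main theorem says that every continuous weak solution coincides with such a solution after a waiting time controlled by the inner and outer radii of the initial set. From then on the level sets are exactly convex polytopes, and the flow is a finite system of ordinary differential equations. This carries the higher regularity theorem of Huisken and Ilmanen over to a setting with neither smoothness nor ellipticity.
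\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

A closed hypersurface in $\R^{n+1}$, $n\ge2$, evolves by inverse mean curvature flow (IMCF) if it moves with velocity $H^{-1}\nu$. For star-shaped initial data with $H>0$, the results of Gerhardt \cite{G90} and Urbas \cite{U90} give a smooth solution that exists forever and becomes round. Other initial data can produce singularities. Huisken and Ilmanen \cite{HI01} continued the flow through them by a variational level set formulation, which led to their proof of the Riemannian Penrose inequality. They later showed that the loss of regularity is temporary: the weak flow is smooth for all large times \cite{HI08}. Harvie \cite{Har} used reflections to bound the time needed to become star-shaped.

Now let $\W\subset\R^{n+1}$ be a convex body with the origin in its interior, and let $F$ be its support function. The inverse anisotropic mean curvature flow (IAMCF) with Wulff shape $\W$ has velocity $H_F^{-1}\nu_F$. Its level set form is
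\begin{equation}\label{eq:level}
\operatorname{div}(DF(Du))=F(Du)\quad\text{in }\R^{n+1}\setminus\overline\Omega,\qquad u|_{\partial\Omega}=0,\qquad \lim_{|x|\to\infty}u=\infty,
\end{equation}
and the evolving sets are $E_t=\{u<t\}$. For a Minkowski norm, that is, a smooth uniformly elliptic norm $F$, Xia \cite{Xia17} treated star-shaped data, and Della Pietra, Gavitone and Xia \cite{DGX23} constructed weak solutions. Gao, Wei and Zhou recently proved eventual regularity in this class.

\begin{theorem}[see {\cite[Theorem 1.5]{GWZ}}]\label{thm-GWZ}
If $F$ is a Minkowski norm and $\Omega$ is bounded with smooth boundary, then the weak solution of \eqref{eq:level} has smooth level sets $\partial E_t$ for all $t$ beyond some time $t_0$.
\end{theorem}

Their proof combines a Harnack estimate, smoothing by anisotropic mean curvature flow, and small-excess regularity for almost minimizers. Each of these steps needs derivatives of $F$ and uniform ellipticity.

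Both properties fail in the \emph{crystalline} case, where $\W$ is a polytope. This is the standard model of a faceted crystal \cite{Tay78}. Here $F$ is piecewise linear, the curvature of a facet is a nonlocal quantity, and \eqref{eq:level} has only a variational meaning. Cabezas-Rivas, Moll and Solera \cite{CMS24} constructed weak solutions for arbitrary norms in a $BV$ setting. They showed that these are continuous when $\Omega$ satisfies an interior rolling condition with Wulff shapes. The strongest regularity one can ask for is that the level sets be polytopes with the facet directions of $\W$. This is delicate, because facets of a polyhedron can break under crystalline curvature flow in $\R^3$ \cite{BNP99}. Does the weak flow nevertheless become polyhedral, and stay so? We show that it does, for every polytope in every dimension.

Throughout the paper
\[
\W=\{x:\ell_i(x)\le1,\ i=1,\dots,m\},\qquad \ell_i=\langle\nu_i,\cdot\rangle,
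\]
is a convex polytope with $m$ facets $Q_1,\dots,Q_m$. It need not be simple or centrally symmetric. Its gauge is $F^\circ=\max_i\ell_i$, and $P_F$ is the anisotropic perimeter. For $h\in\R^m$ we put
\[
K(h)=\{x:\ell_i(x)\le h_i\text{ for all }i\},\qquad Q_i(h)=K(h)\cap\{\ell_i=h_i\}.
\]
A subset $S$ of a hyperplane $\{\ell_i=b\}$ has an anisotropic area $|S|_i$, and a perimeter $P_i(S)$ whose Wulff shape is $Q_i$; see Subsection \ref{sec2-2}. The crystalline mean curvature of the facet $Q_i(h)$ is
\[
H_i(h)=\frac{P_i(Q_i(h))}{|Q_i(h)|_i}.
\]
Weak solutions are understood in the sense of Definition \ref{def-weak}, so they are continuous and locally of bounded variation.

\subsection{Speed estimate for the crystalline hull}
Given a weak solution $u$ and $t>0$, set
\[
h_i(t)=\sup_{E_t}\ell_i,\qquad K_t=K(h(t)),\qquad A_i(t)=\big|\{u\le t\}\cap\{\ell_i=h_i(t)\}\big|_i .
\]
We call $K_t$ the \emph{crystalline hull} of $E_t$. The number $A_i(t)$ is the area of the highest terrace of the solution in the direction $\nu_i$. We also write
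\[
\rho(t)=\Big(\frac{P_F(E_t)}{P_F(\W)}\Big)^{1/n},\qquad \bar h=\sum_i\omega_ih_i,\qquad \omega_i=\frac{|Q_i|_i}{P_F(\W)}.
\]
The weights $\omega_i$ add up to one, and $\rho(t)=\rho_0e^{t/n}$ for some $\rho_0>0$ by Lemma \ref{lem-weak}. Our first result takes the place of the Harnack estimate.

\begin{theorem}\label{thm-speed}
Let $u$ be a weak solution starting from $\Omega\subset R\W$. The functions $h_i$ are locally Lipschitz on $(0,\infty)$, and for a.e.\ $t$
\begin{equation}\label{eq:speed}
h_i'(t)\le\frac1n\Big(\frac{A_i(t)}{|Q_i|_i}\Big)^{1/n},\qquad \sum_iA_i(t)\le P_F(E_t).
\end{equation}
Moreover, with $C_n=(n+1)^2+1$, for every $t>0$
\begin{equation}\label{eq:pinch}
\rho\le\bar h\le\rho+R,\qquad |K_t|\ge|\W|\,\rho^n(\rho-C_nR).
\end{equation}
\end{theorem}

No curvature bound and no star-shapedness is assumed here. By the equality case of Minkowski's first inequality, \eqref{eq:pinch} forces $K_t/\rho(t)$ to approach a translate of $\W$.

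\subsection{Higher regularity of the crystalline flow}
We say that $h\in\R^m$ is \emph{$\varepsilon$-close to $\W$ at scale $\sigma>0$} if there is $y\in\R^{n+1}$ with
\[
|h_i-\ell_i(y)-\sigma|<\varepsilon\sigma\qquad\text{for all }i.
\]
Let $\U_\varepsilon$ be the open set of all $h$ that are $\varepsilon$-close to $\W$ at some scale. Near $\W$, facets do not break.

\begin{theorem}\label{thm-poly}
There is $\varepsilon_1=\varepsilon_1(\W)>0$ such that for every $h(0)\in\U_{\varepsilon_1}$ the system
\begin{equation}\label{eq:ODE}
h_i'=\frac1{H_i(h)},\qquad i=1,\dots,m,
\end{equation}
has a unique solution on $[0,\infty)$. The polytopes $K(h(t))$ are the closed sublevel sets of a locally Lipschitz weak solution of \eqref{eq:level}.
\end{theorem}

Our main theorem says that every weak solution joins this finite dimensional family in finite time.

\begin{theorem}\label{thm-main}
Let $u$ be a weak solution of \eqref{eq:level} starting from a bounded open set $\Omega$ with $r\W\subset\overline\Omega\subset R\W$. There is a constant $C(\W)$ such that the following holds with
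\[
t_0=n\log\frac Rr+C(\W).
\]
\begin{enumerate}
\item[(a)] For every $t>t_0$, the set $\{u\le t\}$ is the convex polytope $K(h(t))$, and $E_t$ is its interior. This polytope has exactly $m$ facets, parallel to those of $\W$.
\item[(b)] The support numbers $h_i(t)$ solve \eqref{eq:ODE} on $(t_0,\infty)$.
\item[(c)] The function $u$ is locally Lipschitz on $\{u>t_0\}$. As $|x|\to\infty$ we have $u(x)=n\log(F^\circ(x)/\rho_0)+o(1)$ and, off a null set, $F^\circ(x)F(Du(x))\to n$.
\end{enumerate}
\end{theorem}

For example, if $\W=[-1,1]^{n+1}$, then every weak solution is eventually a rectangular box, and its side lengths satisfy $a_i'=(\sum_{j\ne i}a_j^{-1})^{-1}$.

The proof exploits the gap between $n$ and $n-1$. A facet of $\W$ has curvature $n$, while its boundary has curvature $n-1$ inside the hyperplane of the facet. As a result, a terrace that fills only part of a facet of $K_t$ moves more slowly than the whole facet would, by an amount proportional to the missing area. On the other hand, $P_F(E_t)$ grows exactly like $e^t$. Using the outward minimizing property and the isoperimetric inequality, we deduce that
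\[
\delta(t)=\frac{P_F(K_t)}{P_F(E_t)}-1\qquad\text{satisfies}\qquad \delta'\le-c\,\delta^{\frac n{n+1}} .
\]
Hence $\delta$ vanishes in finite time.

The closest earlier result is static. Figalli and Zhang \cite{FZ22}, extending a planar theorem of Figalli and Maggi \cite{FM11}, proved that almost minimizers of a crystalline isoperimetric problem are polytopes when the error is sufficiently small. The idea of comparing a set with a polytope that has the facet directions of $\W$ appears there. Their theorem does not apply directly to $E_t$, because the bulk term $F(Du)$ is not known beforehand to be close to a constant, or even to be bounded. The link between interior Wulff shapes and facets that do not break comes from the theory of calibrable sets \cite{CCMN08}. Finite time extinction by way of an isoperimetric inequality is familiar from the total variation flow \cite{ACDM02}.

Theorems \ref{thm-GWZ} and \ref{thm-main} cover the two extreme types of anisotropy. We do not treat Wulff shapes of mixed type, such as cylinders, and we do not claim that $C(\W)$ is bounded in terms of $n$ alone.

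Section \ref{sec2} contains the geometric lemmas and the weak formulation. Theorems \ref{thm-speed}, \ref{thm-poly} and \ref{thm-main} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

\section{Preliminaries}\label{sec2}

\subsection{Anisotropic perimeter and Wulff shape}
Let $A\subset\R^d$ be a convex body with the origin in its interior and with support function $F_A$. For a set $S$ of finite perimeter and a Borel set $B$, put
\[
P_A(S;B)=\int_{\partial^*S\cap B}F_A(\nu_S)\dd\Ha^{d-1},\qquad P_A(S)=P_A(S;\R^d).
\]
Thus $P_F=P_\W$. The functional $P_A$ is lower semicontinuous in $L^1$ and satisfies $P_A(S\cup S')+P_A(S\cap S')\le P_A(S)+P_A(S')$. For bounded $S$ we have the Wulff inequality
\begin{equation}\label{eq:wulff}
P_A(S)\ge d\,|A|^{1/d}|S|^{(d-1)/d},
\end{equation}
with equality for homothetic copies of $A$; see \cite{Mag12,Tay78}.

Let $K\subset\R^{n+1}$ be a convex body and $h_i=\max_K\ell_i$. In terms of mixed volumes, $\bar h\,|\W|=V(K,\W,\dots,\W)$ and $P_F(K)=(n+1)V(K,\dots,K,\W)$. The Alexandrov--Fenchel and Minkowski inequalities \cite[Chapter 7]{Sch14} give
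\begin{equation}\label{eq:mink}
\bar h^{\,n}\ge\frac{P_F(K)}{P_F(\W)},\qquad \bar h^{\,n+1}\ge\frac{|K|}{|\W|}.
\end{equation}
Equality holds in the second inequality only if $K$ is homothetic to $\W$.

The next lemma bounds the perimeter that can be saved by removing part of a convex body in which a Wulff shape slides freely.

\begin{lemma}\label{lem-slide}
Let $C=L+\sigma A\subset\R^d$, where $L$ is compact and convex and $\sigma>0$. Let $S\subset C$ have finite perimeter, and put $\beta=|C\setminus S|/|\sigma A|$. Then
\begin{equation}\label{eq:slide1}
P_A(C)-P_A(S)\le\frac d\sigma\,|C\setminus S| .
\end{equation}
If $\beta<1$, then also
\begin{equation}\label{eq:slide2}
P_A(C)-P_A(S)\le\frac{d-1}\sigma\,(1-\beta)^{-1/d}\,|C\setminus S| .
\end{equation}
\end{lemma}

\begin{proof}
Let $B=y+\sigma A$ with $y\in L$, let $S\subset S'\subset C$, and put $\gamma=|B\setminus S'|/|B|\le\beta$. Since $P_A(B)=d|B|/\sigma$, submodularity and \eqref{eq:wulff} give
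\[
P_A(S'\cup B)-P_A(S')\le P_A(B)-P_A(S'\cap B)\le\frac d\sigma|B|\big(1-(1-\gamma)^{\frac{d-1}d}\big).
\]
The last bracket is at most $\gamma$. If $\beta<1$, it is also at most $\frac{d-1}d(1-\beta)^{-1/d}\gamma$. So each enlargement of this kind increases the perimeter by at most the asserted constant times the added volume.

Take a dense sequence $(y_j)$ in $L$ and add the sets $y_j+\sigma A$ to $S$ one after another. Their union covers the interior of $C$. Summing the estimates and using lower semicontinuity proves the lemma.
\end{proof}

\subsection{Slices and crystalline curvature}\label{sec2-2}
Fix a point $w_i$ in the relative interior of $Q_i$. Then $Q_i-w_i$ is a convex body in $\nu_i^\perp$; let $F_i$ be its support function. For $S\subset\{\ell_i=b\}$, identified with a subset of $\nu_i^\perp$ by translation, define
\[
|S|_i=\frac{\Ha^n(S)}{|\nu_i|},\qquad P_i(S)=\frac{P_{Q_i-w_i}(S)}{|\nu_i|}.
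\]
Because $F(\nu_i)=1$, we have $P_F(K(h))=\sum_i|Q_i(h)|_i$ whenever $K(h)$ has interior points. Inequality \eqref{eq:wulff} becomes
\begin{equation}\label{eq:wulffi}
P_i(S)\ge n\,|Q_i|_i^{1/n}\,|S|_i^{(n-1)/n}.
\end{equation}
Also $H_i(\one)=n$, where $\one=(1,\dots,1)$. When the index $i$ is fixed, we write $E^b=E\cap\{\ell_i=b\}$ for the slices of a set $E$. By Fubini's theorem, $|E|=\int|E^b|_i\dd b$.

\begin{lemma}\label{lem-cut}
Let $E$ be a bounded set of finite perimeter. For every $a\in\R$,
\begin{equation}\label{eq:cut}
P_F(E)-P_F(E\cap\{\ell_i<a\})\ge\int_a^\infty P_i(E^b)\dd b .
\end{equation}
For a.e.\ $a$, the left side equals $P_F(E;\{\ell_i>a\})-|E^a|_i$.

Suppose that $E=K(h)$, that $\{\ell_i=a\}$ meets its interior, and that $Q_j\cap Q_i\ne\emptyset$ for every facet $Q_j(h)$ meeting $\{\ell_i\ge a\}$. Then equality holds in \eqref{eq:cut}.
\end{lemma}

\begin{proof}
For a.e.\ $a$, the cut removes $\partial^*E\cap\{\ell_i>a\}$ and creates the flat piece $E^a$. This gives the formula for the left side.

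Let $\xi'$ denote the orthogonal projection of $\xi$ to $\nu_i^\perp$. Then
\begin{equation}\label{eq:Fsplit}
F(\xi)\ge\max_{x\in Q_i}\langle x,\xi\rangle=\langle w_i,\xi\rangle+F_i(\xi').
\end{equation}
We integrate this with $\xi=\nu_E$ over $\partial^*E\cap\{\ell_i>a\}$. By the divergence theorem for the constant field $w_i$, the first term on the right contributes $|E^a|_i$. By the coarea formula on $\partial^*E$ (see \cite[Chapter 18]{Mag12}), the second contributes $\int_a^\infty P_i(E^b)\dd b$. This proves \eqref{eq:cut} for a.e.\ $a$, and lower semicontinuity extends it to all $a$.

Finally, \eqref{eq:Fsplit} is an equality for $\xi=\nu_j$ whenever $Q_j$ meets $Q_i$. This gives the last assertion.
\end{proof}

Applying \eqref{eq:cut} once for each index, we see that for every $h\in\R^m$
\begin{equation}\label{eq:cap}
P_F(E\cap K(h))\le P_F(E).
\end{equation}

\subsection{Polytopes close to the Wulff shape}
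If $\W$ is not simple, then small parallel displacements of its facets create new vertices and edges. The following lemma is what allows us to handle them.

\begin{lemma}\label{lem-summand}
For each $\eta\in(0,\frac12]$ there is $\varepsilon>0$ with the following property. If $\max_i|h_i-1|<\varepsilon$, then $K(h)=L+(1-\eta)\W$ for a compact convex set $L$. Moreover, $Q_i(h)\cap Q_j(h)\ne\emptyset$ implies $Q_i\cap Q_j\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the finite set of points that solve $n+1$ linearly independent equations of the form $\ell_i=1$. Choose $c\in(0,1)$ so that, for every $w\in\mathcal X$ and every $j$, either $\ell_j(w)=1$ or $|\ell_j(w)-1|\ge c$.

A vertex $x$ of $K(h)$ solves $n+1$ independent equations $\ell_i=h_i$. The corresponding point $w\in\mathcal X$ satisfies $|\ell_j(x-w)|\le C\varepsilon$ for all $j$, with $C=C(\W)$. Take $(C+1)\varepsilon<c\eta$. Then $\ell_j(w)<1+c$ for all $j$, so $w\in\W$. Similarly, $\ell_j(x)=h_j$ implies $\ell_j(w)=1$. Two faces that intersect share a vertex, so the last assertion follows.

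Put $L=K(h-(1-\eta)\one)$. Clearly $L+(1-\eta)\W\subset K(h)$. For the reverse inclusion it suffices to show that $y=x-(1-\eta)w$ lies in $L$. If $\ell_j(w)=1$, then $\ell_j(y)\le h_j-(1-\eta)$ because $x\in K(h)$. Otherwise $\ell_j(w)\le1-c$, and
\[
\ell_j(y)=\eta\,\ell_j(w)+\ell_j(x-w)\le\eta-c\eta+C\varepsilon\le\eta-\varepsilon\le h_j-(1-\eta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-facet}
There is $\varepsilon_0=\varepsilon_0(\W)>0$ such that the following statements hold on $\U:=\U_{\varepsilon_0}$.
\begin{enumerate}
\item[(a)] Each $Q_i(h)$ is $n$-dimensional. The functions $|Q_i(h)|_i$ and $H_i(h)$ are positive and locally Lipschitz.
\item[(b)] The function $h\mapsto P_F(K(h))$ is $C^1$, with $i$-th partial derivative $P_i(Q_i(h))$.
\item[(c)] If $S\subset Q_i(h)$ has finite perimeter and $\theta=1-|S|_i/|Q_i(h)|_i$, then
\begin{equation}\label{eq:facet}
P_i(S)\ge H_i(h)\Big(1+\frac\theta{8n}\Big)|S|_i .
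\end{equation}
\item[(d)] If $h$ is $\varepsilon_0$-close to $\W$ at scale $\sigma$, then $K(h)=L+\frac\sigma2\W$ with $L$ compact and convex.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation and a dilation we may assume $\max_i|h_i-1|<\varepsilon_0$. Part (d) is then Lemma \ref{lem-summand} with $\eta=\frac12$.

(a) We have $\ell_j(w_i)<1$ for $j\ne i$. So for small $\varepsilon_0$ the polytope $Q_i(h)-h_iw_i\subset\nu_i^\perp$ contains a fixed ball around the origin. It is defined by inequalities whose right sides are linear in $h$. Hence the polytopes belonging to $h$ and $h'$ lie in each other's dilates by the factor $1+C|h-h'|$. Area and perimeter are monotone and homogeneous on convex bodies, and (a) follows.

(b) Let $h^b$ be the vector $h$ with its $i$-th entry replaced by $b$, and let $a<h_i$ be close to $h_i$. If $Q_j(h)$, $j\ne i$, contains a point with $\ell_i=b\ge a$, then this point lies in $Q_i(h^b)\cap Q_j(h^b)$. By Lemma \ref{lem-summand}, $Q_i$ meets $Q_j$. The equality case of Lemma \ref{lem-cut} therefore gives
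\[
P_F(K(h))-P_F(K(h^a))=\int_a^{h_i}P_i(Q_i(h^b))\dd b ,
\]
and the integrand is continuous by (a).

(c) Write $q=|Q_i(h)|_i$, $q_0=|Q_i|_i$ and $H=H_i(h)$. Fix $\theta_0=\theta_0(n)\in(0,\frac12)$ with $(n-1)(1-2\theta_0)^{-1/n}\le n-\frac34$. Next fix $\eta\in(0,\frac12]$ with
\[
\frac{n-\frac34}{1-\eta}\le n-\frac12,\qquad (1-\eta)^{-n}\le\frac32 .
\]
By (a), $q\to q_0$ and $H\to n$ as $\varepsilon_0\to0$. In particular we may assume $q\le\frac43q_0$ and $|H-n|\le\frac14$, and that Lemma \ref{lem-summand} applies with this $\eta$.

\emph{Case 1: $\theta\le\theta_0$.} A face of a Minkowski sum is the sum of the corresponding faces. Thus $Q_i(h)=L_i+(1-\eta)Q_i$ with $L_i$ compact and convex. We apply \eqref{eq:slide2} with $d=n$, $\sigma=1-\eta$ and $\beta=\theta q/((1-\eta)^nq_0)\le2\theta_0$. This gives
\[
P_i(S)\ge Hq-\big(n-\tfrac12\big)\theta q=H|S|_i+\big(H-n+\tfrac12\big)\theta q\ge\big(H+\tfrac14\theta\big)|S|_i .
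\]
Since $H\le2n$, inequality \eqref{eq:facet} follows.

\emph{Case 2: $\theta_0\le\theta<1$.} By \eqref{eq:wulffi},
\[
\frac{P_i(S)}{|S|_i}\ge n\Big(\frac{q_0}q\Big)^{1/n}(1-\theta)^{-1/n}\ge n\Big(\frac{q_0}q\Big)^{1/n}\Big(1+\frac\theta n\Big).
\]
For small $\varepsilon_0$ the right side is at least $H(1+\frac\theta{8n})$, uniformly in $\theta\ge\theta_0$. The case $\theta=1$ is trivial.
\end{proof}

\subsection{Weak inverse crystalline mean curvature flow}
We use the minimization principle of Huisken and Ilmanen \cite{HI01}, in the anisotropic form of \cite{DGX23}. In view of \cite{CMS24}, we do not require $u$ to be Lipschitz.

\begin{definition}\label{def-weak}
Let $\Omega$ be a nonempty bounded open set. Let $u$ be continuous on $\R^{n+1}$ and locally of bounded variation outside $\overline\Omega$, with $\Omega=\{u<0\}$ and $u\to\infty$ at infinity. We call $u$ a \emph{weak solution} of \eqref{eq:level} starting from $\Omega$ if, for every $t>0$, the set $E_t=\{u<t\}$ has finite perimeter and
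\begin{equation}\label{eq:min}
P_F(E_t)-P_F(G)\le\int_{E_t\setminus G}F(Du)-\int_{G\setminus E_t}F(Du)
\end{equation}
for all sets $G$ of finite perimeter with $G\triangle E_t\Subset\R^{n+1}\setminus\overline\Omega$.
\end{definition}

Here $F(Du)$ is a measure, and $G$ is represented by its points of density one. For Borel sets $B\subset\R^{n+1}\setminus\overline\Omega$, the coarea formula reads
\begin{equation}\label{eq:coarea}
\int_BF(Du)=\int_0^\infty P_F(E_s;B)\dd s .
\end{equation}
Since $\partial E_s\subset\{u=s\}$, the measure $F(Du)$ vanishes on each level set of $u$. We need three consequences of the definition.

\begin{lemma}\label{lem-weak}
Let $u$ be a weak solution and $t>0$.
\begin{enumerate}
\item[(a)] $P_F(E_t)\le P_F(G)$ for every bounded set $G\supset E_t$ of finite perimeter.
\item[(b)] $P_F(E_t)=e^{t-s}P_F(E_s)$ for $0<s<t$.
\item[(c)] For a.e.\ $a>\sup_\Omega\ell_i$,
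\[
P_F(E_t;\{\ell_i>a\})\le|E_t^a|_i+\int_0^tP_F(E_s;\{\ell_i>a\})\dd s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:min}. Testing $E_t$ with $E_s$ and $E_s$ with $E_t$, and using \eqref{eq:coarea}, we get $P_F(E_t)-P_F(E_s)=\int_s^tP_F(E_\tau)\dd\tau$. This proves (b). For (c), take $G=E_t\cap\{\ell_i<a\}$ and use Lemma \ref{lem-cut} and \eqref{eq:coarea}.
\end{proof}

\section{Speed estimate for the crystalline hull}\label{sec3}

In this section we prove Theorem \ref{thm-speed}. We first turn a lower bound for the perimeter of slices into an upper bound for the speed. We then derive the consequences for the mixed volumes of the hull.

\subsection{Finite speed of propagation}
We set $E_0=\Omega$.

\begin{lemma}\label{lem-finite}
Let $u$ be a weak solution, and let $t\ge0$, $\tau>0$, $\lambda>0$ and $a_0\ge\sup_{E_t}\ell_i$. Suppose that for every $s\in(t,t+\tau]$
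\[
P_i(E_s^b)\ge\lambda\,|E_s^b|_i\qquad\text{for a.e.\ }b>a_0 .
\]
Then $h_i(s)\le a_0+e^\tau(s-t)/\lambda$ for all $s\in(t,t+\tau]$.
\end{lemma}

\begin{proof}
For $\beta>0$ define
\[
Y(s)=\int_{a_0}^\infty e^{\beta(a-a_0)}P_F(E_s;\{\ell_i>a\})\dd a,\qquad
Z(s)=\int_{a_0}^\infty e^{\beta(a-a_0)}|E_s^a|_i\dd a .
\]
Both functions vanish for $s\le t$ and are bounded on $(t,t+\tau]$. Lemma \ref{lem-weak}(c) gives $Y(s)\le Z(s)+\int_t^sY$. By Gronwall's inequality,
\begin{equation}\label{eq:YZ}
Y(s)-Z(s)\le\int_t^sY\le e^\tau\int_t^sZ .
\end{equation}
On the other hand, Lemma \ref{lem-cut} and the hypothesis imply
\[
Y(s)-Z(s)\ge\lambda\int_{a_0}^\infty e^{\beta(a-a_0)}\int_a^\infty|E_s^b|_i\dd b\dd a\ge\frac\lambda\beta\big(Z(s)-V\big),
\]
where $V=|E_{t+\tau}|$. Combining this with \eqref{eq:YZ} and applying Gronwall's inequality again, we obtain
\[
Z(s)\le V\exp\big(\beta e^\tau(s-t)/\lambda\big).
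\]
For $d>0$ we have $Z(s)\ge e^{\beta d}\,|E_s\cap\{\ell_i>a_0+d\}|$. Letting $\beta\to\infty$ shows that the open set $E_s\cap\{\ell_i>a_0+d\}$ is empty whenever $d>e^\tau(s-t)/\lambda$.
\end{proof}

\subsection{Evolution of the mixed volumes}
We state the next lemma for general families of polytopes, since it is also needed in Section \ref{sec4}.

\begin{lemma}\label{lem-mixed}
Let $h:[t_1,t_2)\to\R^m$ be locally Lipschitz with nondecreasing components. Assume that $K=K(h(t))$ has interior points and that $h_i=\max_K\ell_i$. Let $\rho$ be a positive multiple of $e^{t/n}$ with $\rho^nP_F(\W)\le P_F(K)$. Suppose that for a.e.\ $t$ there are numbers $0\le A_i\le|Q_i(h)|_i$ with
\[
h_i'\le\frac1n\Big(\frac{A_i}{|Q_i|_i}\Big)^{1/n},\qquad\sum_iA_i\le\rho^nP_F(\W).
\]
If $\bar h\le\rho+D$ and $|K|\ge|\W|\rho^n(\rho-D)$ at $t=t_1$, then on $[t_1,t_2)$
\[
\rho\le\bar h\le\rho+D,\qquad|K|\ge|\W|\rho^n(\rho-C_nD).
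\]
\end{lemma}

\begin{proof}
The inequality $\rho\le\bar h$ follows from \eqref{eq:mink}. By Jensen's inequality,
\[
\bar h'\le\frac1n\sum_i\omega_i\Big(\frac{A_i}{|Q_i|_i}\Big)^{1/n}\le\frac1n\Big(\frac{\sum_iA_i}{P_F(\W)}\Big)^{1/n}\le\frac\rho n=\rho' .
\]
Hence $\bar h\le\rho+D$, and the nonnegative function $\rho'-\bar h'$ has integral at most $D$.

The volume $|K(h)|$ is a $C^1$ function of $h$, with partial derivatives $|Q_i(h)|_i$. Using $|Q_i(h)|_i\ge A_i\ge|Q_i|_i(nh_i')^n$ and Jensen's inequality once more, we find
\[
\frac{\mathrm d}{\mathrm dt}|K|\ge n^n\sum_i|Q_i|_i(h_i')^{n+1}\ge n^nP_F(\W)(\bar h')^{n+1}.
\]
By convexity, $n^n(\bar h')^{n+1}\ge\rho^n\rho'-(n+1)\rho^n(\rho'-\bar h')$. Since $P_F(\W)=(n+1)|\W|$, integration yields
\[
|K(h(t))|\ge|K(h(t_1))|+|\W|\big(\rho(t)^{n+1}-\rho(t_1)^{n+1}\big)-(n+1)^2|\W|\rho(t)^nD .
\]
The assumption at $t_1$ now gives the volume bound.
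\end{proof}

\begin{lemma}\label{lem-close}
For every $\varepsilon>0$ there is $\kappa=\kappa(\W,\varepsilon)>0$ with the following property. Let $K$ be a convex body and $h_i=\max_K\ell_i$. If $\bar h\le(1+\kappa)\rho$ and $|K|\ge(1-\kappa)\rho^{n+1}|\W|$ for some $\rho>0$, then $h$ is $\varepsilon$-close to $\W$ at scale $\rho$.
\end{lemma}

\begin{proof}
We may take $\rho=1$. Suppose that the statement fails along a sequence with $\kappa\to0$. Comparing $K$ with a longest segment in it shows that $\bar h\ge c(\W)\operatorname{diam}K$. So after translations, a subsequence converges in the Hausdorff distance. The limit has $\bar h\le1$ and volume at least $|\W|$. By the equality case in \eqref{eq:mink}, it is a translate of $\W$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-speed}}
We proceed in four steps.

\medskip\noindent\textbf{Step 1. Lipschitz continuity.}
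By Lemma \ref{lem-cut}, $|E_s^b|_i\le P_F(E_s)$ for a.e.\ $b$. In view of \eqref{eq:wulffi} and Lemma \ref{lem-weak}(b), Lemma \ref{lem-finite} applies with
\[
\lambda=n\big(|Q_i|_i/P_F(E_{t+\tau})\big)^{1/n}.
\]
Taking $a_0=h_i(t)$ shows that the nondecreasing function $h_i$ is locally Lipschitz. Taking $t=0$ and $a_0=R$ gives
\begin{equation}\label{eq:initial}
\limsup_{s\downarrow0}h_i(s)\le R .
\end{equation}
The continuity of $h$ implies $\{u\le t\}=\bigcap_{s>t}E_s\subset K_t$. Thus the terrace
\[
T_i(t)=\{u\le t\}\cap\{\ell_i=h_i(t)\}
\]
is a compact subset of $Q_i(h(t))$, with area $A_i(t)$.

\medskip\noindent\textbf{Step 2. The speed of a terrace.}
Fix $t>0$. If $x_j\in E_{s_j}$, $s_j\downarrow t$ and $\ell_i(x_j)>h_i(t)$, then every limit point of $(x_j)$ lies in $T_i(t)$. So for small $\tau$, each slice $E_s^b$ with $s\le t+\tau$ and $b>h_i(t)$ is a translate of a subset of any prescribed relative neighborhood of $T_i(t)$. It follows that
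\begin{equation}\label{eq:usc}
\sup\big\{|E_s^b|_i:\ s\le t+\tau,\ b>h_i(t)\big\}\le A_i(t)+o(1)\qquad\text{as }\tau\downarrow0 .
\end{equation}
By \eqref{eq:wulffi}, Lemma \ref{lem-finite} applies with $a_0=h_i(t)$ and $\lambda=n(|Q_i|_i/(A_i(t)+o(1)))^{1/n}$. Letting $\tau\downarrow0$ proves the first inequality in \eqref{eq:speed}.

\medskip\noindent\textbf{Step 3. The total area of the terraces.}
For $s>t$, the open set $E_s$ contains all the terraces $T_i(t)\subset\partial K_t$. Up to null sets they are therefore part of the reduced boundary of $E_s\cap K_t$. By \eqref{eq:cap},
\[
\sum_iA_i(t)\le P_F(E_s\cap K_t)\le P_F(E_s).
\]
Letting $s\downarrow t$ completes the proof of \eqref{eq:speed}.

\medskip\noindent\textbf{Step 4. The mixed volumes.}
Lemma \ref{lem-weak}(a) gives $P_F(K_t)\ge P_F(E_t)=\rho^nP_F(\W)$. Fix $t_1>0$ and put $D=\max_ih_i(t_1)$. Then $\rho\le\bar h\le D$ at $t_1$, so all hypotheses of Lemma \ref{lem-mixed} hold. We apply that lemma and let $t_1\downarrow0$. By \eqref{eq:initial}, this proves \eqref{eq:pinch}.\qed

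\section{Global polyhedral solutions}\label{sec4}

This section is devoted to Theorem \ref{thm-poly}. We show that solutions of \eqref{eq:ODE} stay close to $\W$, and then verify the minimization property.

\begin{proof}[Proof of Theorem \ref{thm-poly}]
\textbf{Step 1. Long time existence.}
By Lemma \ref{lem-facet}(a), the system \eqref{eq:ODE} has a unique maximal solution in $\U$. Write $K_t=K(h(t))$. By Lemma \ref{lem-facet}(b),
\begin{equation}\label{eq:growth}
\frac{\mathrm d}{\mathrm dt}P_F(K_t)=\sum_i\frac{P_i(Q_i(h))}{H_i(h)}=P_F(K_t).
\end{equation}
Define $\rho$ by $\rho^nP_F(\W)=P_F(K_t)$ and put $A_i=|Q_i(h)|_i$. The speed bound required in Lemma \ref{lem-mixed} follows from \eqref{eq:wulffi}.

Let $\kappa=\kappa(\W,\varepsilon_0/2)$ be as in Lemma \ref{lem-close}. If $\varepsilon_1$ is small, then by continuity the initial conditions of Lemma \ref{lem-mixed} hold at $t=0$ with $D=\kappa\rho(0)/C_n$. Lemmas \ref{lem-mixed} and \ref{lem-close} show that $h(t)$ remains $\varepsilon_0/2$-close to $\W$ at scale $\rho(t)$. Hence $h_i'$ is comparable to $\rho$, and $h$ cannot leave $\U$ in finite time. The solution is therefore global, and $h_i(t)\to\infty$.

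\medskip\noindent\textbf{Step 2. The arrival time.}
Define $u=t$ on $\partial K_t$, and $u=-\operatorname{dist}(\cdot,\partial K_0)$ in $K_0$. Let $\tau_i$ be the inverse function of $h_i$, extended by zero below $h_i(0)$. Outside $K_0$ we have $u=\max_i\tau_i\circ\ell_i$. So $u$ is locally Lipschitz and tends to infinity.

No two of the vectors $\nu_i$ are positive multiples of each other. Thus the points outside $K_0$ where two indices attain the maximum lie in finitely many $C^1$ hypersurfaces. At any other point $x\notin K_0$ there is exactly one index $i(x)$ with $x\in Q_{i(x)}(h(u(x)))$, and
\begin{equation}\label{eq:FDu}
F(Du(x))=H_{i(x)}(h(u(x))).
\end{equation}

\medskip\noindent\textbf{Step 3. The minimization property.}
We claim that every bounded set $G\supset K_0$ of finite perimeter satisfies
\begin{equation}\label{eq:calib}
P_F(G)\ge P_F(K_0)+\int_{G\setminus K_0}F(Du).
\end{equation}
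By \eqref{eq:growth} and \eqref{eq:coarea}, equality holds for $G=K_t$. So the claim implies \eqref{eq:min}.

Choose $T$ with $G\subset K_T$, and take a fine partition of $[0,T]$. We join the values of $h$ at consecutive partition points by raising one coordinate at a time. The resulting staircase path lies in $\U$. Consider one segment of this path, from $g$ to $g^+$, along which the $i$-th coordinate increases. Let $g^b$ be the point of the segment with $i$-th coordinate $b$. Applying \eqref{eq:cut} to $G\cap K(g^+)$ and then using \eqref{eq:facet}, we get
\[
P_F(G\cap K(g^+))-P_F(G\cap K(g))\ge\int_{g_i}^{g_i^+}H_i(g^b)\,|G\cap Q_i(g^b)|_i\dd b .
\]
Summing over all segments gives
\[
P_F(G)-P_F(K_0)\ge\int_{G\setminus K_0}f,
\]
where $f(x)=H_i(g^b)$ if $x$ is swept by the facet $Q_i(g^b)$.

Let $x$ be a point at which $i(x)$ is defined. For a sufficiently fine partition, $x$ is swept by a facet with index $i(x)$, at a point of the path close to $h(u(x))$. By \eqref{eq:FDu}, $f\to F(Du)$ a.e.\ as the mesh tends to zero. Fatou's lemma now gives \eqref{eq:calib}.
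\end{proof}

\section{Higher regularity of the weak crystalline flow}\label{sec5}

We now prove Theorem \ref{thm-main}. The argument compares the perimeters of $E_t$ and of its crystalline hull through the quantity
\[
a(t)=P_F(K_t)-\sum_iA_i(t)\ge0 ,
\]
which is the anisotropic area of the part of $\partial K_t$ not yet reached by the solution. The first lemma shows that this part slows the hull down.

\begin{lemma}\label{lem-slow}
Let $u$ be a weak solution. Suppose that $h(t)\in\U$ and that $h$ is differentiable at $t$. Then
\begin{equation}\label{eq:slow}
P_i(Q_i(h))\,h_i'\le|Q_i(h)|_i-\frac1{16n}\big(|Q_i(h)|_i-A_i\big)
\end{equation}
at time $t$, for every $i$. Consequently,
\begin{equation}\label{eq:slowsum}
\frac{\mathrm d}{\mathrm dt}P_F(K_t)\le P_F(K_t)-\frac{a(t)}{16n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=1-A_i(t)/|Q_i(h(t))|_i\in[0,1]$. Let $t<s\le t+\tau$ and $h_i(t)<b<h_i(s)$. The slice $E_s^b$ lies in $Q_i(g)$, where $g$ is the vector $h(s)$ with its $i$-th entry replaced by $b$. As $\tau\downarrow0$, the vector $g$ tends to $h(t)$, uniformly in $s$ and $b$.

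By \eqref{eq:usc} and Lemma \ref{lem-facet}(a) and (c), for a.e.\ such $b$
\[
P_i(E_s^b)\ge\Big(H_i(h(t))\Big(1+\frac\theta{8n}\Big)-o(1)\Big)|E_s^b|_i .
\]
The slices with $b\ge h_i(s)$ are empty. We apply Lemma \ref{lem-finite} with $a_0=h_i(t)$ and let $\tau\downarrow0$. This gives
\[
H_i(h(t))\,h_i'(t)\le\Big(1+\frac\theta{8n}\Big)^{-1}\le1-\frac\theta{16n}.
\]
Multiplying by $|Q_i(h(t))|_i$ proves \eqref{eq:slow}. Summing over $i$ and using Lemma \ref{lem-facet}(b) proves \eqref{eq:slowsum}.
\end{proof}

The second lemma bounds the gap between $K_t$ and $E_t$ by a superlinear power of $a(t)$.

\begin{lemma}\label{lem-gap}
Let $u$ be a weak solution, and suppose that $h(t)$ is $\varepsilon_0$-close to $\W$ at scale $\rho(t)$. Then there is $C=C(\W)$ such that
\begin{equation}\label{eq:gapvol}
|K_t\setminus E_s|\le C\,a(t)^{\frac{n+1}n}\qquad\text{for all }s>t,
\end{equation}
and
\begin{equation}\label{eq:gapper}
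P_F(K_t)-P_F(E_t)\le\frac C{\rho(t)}\,a(t)^{\frac{n+1}n}.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=K_t$ and let $s>t$. The open set $E_s$ contains all the terraces, so $\partial K\setminus E_s$ has anisotropic area at most $a(t)$. By Lemma \ref{lem-weak}(a),
\[
P_F(E_s)\le P_F(E_s\cup K)\le P_F(E_s;\R^{n+1}\setminus K)+a(t).
\]
Hence $P_F(E_s;K)\le a(t)$.

The reduced boundary of $K\setminus E_s$ is contained in $(\partial K\setminus E_s)\cup(\partial^*E_s\cap K)$. Its Euclidean area is therefore at most $2a(t)/\min_{\mathbb S^n}F$. The isoperimetric inequality gives \eqref{eq:gapvol}.

By Lemma \ref{lem-facet}(d), we may apply \eqref{eq:slide1} to $E_s\cap K\subset K$ with $d=n+1$ and $\sigma=\rho(t)/2$. Together with \eqref{eq:cap}, this yields
\[
P_F(K)-P_F(E_s)\le P_F(K)-P_F(E_s\cap K)\le\frac{2(n+1)}{\rho(t)}\,|K\setminus E_s| .
\]
Inserting \eqref{eq:gapvol} and letting $s\downarrow t$ proves \eqref{eq:gapper}.
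\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{Step 1. The hull becomes close to the Wulff shape.}
Since $r\W\subset E_t$ for all $t>0$, inequality \eqref{eq:cap} gives $P_F(E_t)\ge r^nP_F(\W)$. Thus $\rho(t)\ge re^{t/n}$. By \eqref{eq:pinch} and Lemma \ref{lem-close}, there is $C_1=C_1(\W)>0$ such that for all
\[
t\ge t_1:=n\log\frac Rr+C_1
\]
the vector $h(t)$ is $\varepsilon_0$-close to $\W$ at scale $\rho(t)$. We may also assume that $\bar h^{\,n}\le2\rho^n$ for these times.

\medskip\noindent\textbf{Step 2. Extinction of the perimeter gap.}
On $[t_1,\infty)$, consider the locally Lipschitz function
\[
\delta(t)=\frac{P_F(K_t)}{P_F(E_t)}-1 .
\]
Lemma \ref{lem-weak}(a) gives $\delta\ge0$, and \eqref{eq:mink} gives $\delta(t_1)\le1$. By Lemma \ref{lem-weak}(b) and \eqref{eq:slowsum}, for a.e.\ $t\ge t_1$
\[
\delta'(t)\le-\frac{a(t)}{16n\,P_F(\W)\,\rho(t)^n}.
\]
Dividing \eqref{eq:gapper} by $P_F(E_t)=\rho^nP_F(\W)$ shows that $\delta\le C(a/\rho^n)^{(n+1)/n}$. Therefore
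\[
\delta'\le-c\,\delta^{\frac n{n+1}}\qquad\text{for some }c=c(\W)>0 .
\]
As long as $\delta$ is positive, $\delta^{1/(n+1)}$ decreases at a rate of at least $c/(n+1)$. Hence $\delta\equiv0$ on $[t_0,\infty)$, where $t_0=t_1+(n+1)/c$.

\medskip\noindent\textbf{Step 3. The solution equals its hull.}
For $t>t_0$ we now have $P_F(K_t)=P_F(E_t)$, so $\frac{\mathrm d}{\mathrm dt}P_F(K_t)=P_F(K_t)$. Then \eqref{eq:slowsum} forces $a(t)=0$ for a.e.\ $t>t_0$. At such times, equality must also hold in each of the inequalities \eqref{eq:slow}. This means that $h_i'=1/H_i(h)$ almost everywhere. The right side is continuous, so $h$ is a $C^1$ solution of \eqref{eq:ODE}. This proves (b).

If $a(t)=0$, then \eqref{eq:gapvol} shows that $K_t\subset\overline{E_s}\subset\{u\le s\}$ for every $s>t$. Hence $K_t\subset\{u\le t\}$. Since $h$ and $u$ are continuous, this inclusion extends to all $t>t_0$. The reverse inclusion was shown in Step 1 of the proof of Theorem \ref{thm-speed}. So $\{u\le t\}=K_t$.

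Each $h_i$ is strictly increasing, and therefore $E_t=\bigcup_{t_0<s<t}K_s$ is the interior of $K_t$. By Lemma \ref{lem-facet}(a), all $m$ facets are present. This proves (a).

\medskip\noindent\textbf{Step 4. Behavior at infinity.}
As in Step 2 of the proof of Theorem \ref{thm-poly}, $u$ is locally Lipschitz on $\{u>t_0\}$ and satisfies \eqref{eq:FDu} there off a null set. By \eqref{eq:pinch} and Lemma \ref{lem-close}, for every $\varepsilon>0$ the vector $h(t)$ is eventually $\varepsilon$-close to $\W$ at scale $\rho(t)$. Hence $\rho(t)H_i(h(t))\to n$.

It follows from \eqref{eq:ODE} that $h_i'=(1+o(1))\rho'$, and so $h_i/\rho\to1$. On $\partial K_t$ we have $\min_ih_i(t)\le F^\circ\le\max_ih_i(t)$. Thus $F^\circ(x)=(1+o(1))\rho_0e^{u(x)/n}$ as $|x|\to\infty$. Together with \eqref{eq:FDu}, this gives both limits in (c).
\end{proof}

\end{document}
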